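\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\dd}{\mathrm{d}}

\title{Local asymptotic normality property for fractional Brownian motion under arbitrary observation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A necessary and sufficient condition is given for the Local Asymptotic Normality (LAN) of a fractional Brownian motion observed on arbitrary finite subsets of $\R^d$. It involves only the edge lengths of a minimal spanning tree, which for $d=1$ are the sampling intervals. The same lengths determine the minimax rate for the Hurst parameter on every design. The maximum likelihood estimator always attains this rate, and it is efficient whenever LAN holds.
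\end{abstract}

\section{Introduction}

For experiments with the Local Asymptotic Normality (LAN) property, the theorems of H\'ajek and Le Cam identify the best possible rate and variance of estimation \cite{IH,LeCam}. Consider a fractional Brownian motion with unknown Hurst parameter $H$ and scale $\sigma$, sampled at $0,\Delta,\dots,n\Delta$. For fixed $\Delta$, LAN was established in \cite{Cohen}. When $\Delta=\Delta_n\to0$, diagonal rate matrices give a singular information matrix \cite{Kawai}. Brouste and Fukasawa \cite{BF} obtained LAN with non-diagonal ones, assuming $\inf_n n\Delta_n>0$. Their theorem has been extended to other self-similar noises \cite{FT}, to noisy data \cite{ST}, to mixed models \cite{CS}, to stationary Gaussian arrays \cite{CM} and, recently, to Mat\'ern-type fields on grids in $\R^d$ \cite{SW}.

All these results concern regular grids, where the covariance matrix is Toeplitz. Less is known off the grid. Quadratic variations estimate the smoothness consistently on several classes of irregular designs \cite{Loh,LSW}. The maximum likelihood (ML) estimator of the Whittle--Mat\'ern smoothness is consistent on quasi-uniform designs \cite{KKM}. Asymptotic normality of ML estimators is known for perturbed grids in a growing domain \cite{Bachoc} and for Mat\'ern fields with measurement error \cite{Qaqish}. We know of no LAN theorem for $(H,\sigma)$ on general designs, even for independent uniform times in $[0,1]$.

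In this paper we determine exactly which observation schemes have the LAN property. Since we also prove necessity, we first fix the definition, which is the one used in \cite{BF}.

\begin{defn}\label{def:LAN}
Let $\Theta\subset\R^2$ be open. A family $\{P^n_\theta;\theta\in\Theta\}$ is LAN at $\theta$, with invertible rate matrices $\psi_n$ and a positive definite matrix $I$, if for each $u\in\R^2$ we have $\theta+\psi_nu\in\Theta$ for large $n$ and, under $P^n_\theta$,
\[
\log\frac{\dd P^n_{\theta+\psi_nu}}{\dd P^n_\theta}=\langle u,\xi_n\rangle-\frac12\langle Iu,u\rangle+o_P(1),\qquad \xi_n\to\mathcal N(0,I)\ \text{in law}.
\]
\end{defn}

Lower bounds then follow from the local asymptotic minimax theorem \cite{IH,LeCam}, which we need in the following form.

\begin{thm}\label{thm:minimax}
If LAN holds at $\theta$ with $I$ the identity, then for any estimators $\tilde\theta_n$ and $j=1,2$,
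\[
\lim_{M\to\infty}\liminf_{n\to\infty}\sup_{|\psi_n^{-1}(\theta'-\theta)|\le M}E_{\theta'}\Big[\big(\psi_n^{-1}(\tilde\theta_n-\theta')\big)_j^2\Big]\ge1 .
\]
\end{thm}

A \emph{design} is any set $T_n\subset\R^d$ of $n+1$ points. Let $\Delta_1\ge\dots\ge\Delta_n$ be the edge lengths of a Euclidean minimal spanning tree of $T_n$. For $d=1$ they are the sampling intervals, and $\Delta_n$ is always the smallest distance between two points. Put
\[
m_n=\frac1n\sum_{k=1}^n\log\Delta_k,\qquad S_n=\sum_{k=1}^n(\log\Delta_k-m_n)^2,\qquad v_n=n+S_n,
\]
and $R_n=\log(\diam T_n/\Delta_n)$. We prove that the family indexed by $(H,\log\sigma)$ is LAN if and only if
\begin{equation}\tag{A}\label{A}
R_n^2/v_n\to0,
\end{equation}
and that the family indexed by $(H,\sigma)$ is LAN if and only if, in addition,
\begin{equation}\tag{B}\label{B}
\sqrt n\,m_n^2/v_n\to0.
\end{equation}
Condition \eqref{A} is an analogue of Noether's condition in regression. It holds as soon as the ratio of the largest to the smallest distance is $e^{o(\sqrt n)}$. The minimax rate for $H$ is $\sqrt{v_n}$ on every design, whether or not \eqref{A} holds. For equidistant sampling, the hypothesis of \cite{BF} is replaced by the necessary and sufficient one $|\log\Delta_n|=o(n^{1/4})$.

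In place of Toeplitz theory we use one estimate, Lemma~\ref{lem:loc}. It says that, in the farthest-point ordering of any design, each innovation lives at a single scale. This ordering and its connection with the screening effect are familiar in spatial statistics \cite{Stein,SSO}. Half of the lemma is a Bernstein inequality of the kind found in \cite{NWW}. The other half combines a weight argument in the style of \cite{CT} with the Mellin transform.

Section~2 describes the model and evaluates its Fisher information. The LAN theorem is proved in Section~3. Section~4 gives the limit of the information for deformed grids and random designs. Efficient rates and the ML estimator are treated in Section~5.

\section{Fractional Brownian motion on a finite design}

For $H\in(0,1)$, let $B^H$ be the centered Gaussian process on $\R^d$ with $B^H_0=0$ and $E[(B^H_x-B^H_y)^2]=|x-y|^{2H}$. Given $T_n=\{x_0,\dots,x_n\}$, we observe
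\[
X=\big(\sigma(B^H_{x_k}-B^H_{x_0})\big)_{k=1}^n\sim\mathcal N(0,\sigma^2\Sigma(H)).
\]
The experiment does not depend on the enumeration of $T_n$. Up to a constant, the log-likelihood is
\[
\ell_n(H,\sigma)=-n\log\sigma-\frac12\log\det\Sigma(H)-\frac1{2\sigma^2}\langle X,\Sigma(H)^{-1}X\rangle .
\]
Let
\[
\kappa_n=\frac1{2n}\tr(\Sigma^{-1}\partial_H\Sigma),\qquad \cI_n=\frac12\tr\big[(\Sigma^{-1}\partial_H\Sigma-2\kappa_n\Id)^2\big].
\]
The Fisher matrix for $(H,\log\sigma)$ is then
\begin{equation}\label{phi}
\begin{pmatrix}\cI_n+2n\kappa_n^2&2n\kappa_n\\2n\kappa_n&2n\end{pmatrix}=(\varphi_n\varphi_n^*)^{-1},\qquad
\varphi_n=\begin{pmatrix}\cI_n^{-1/2}&0\\-\kappa_n\cI_n^{-1/2}&(2n)^{-1/2}\end{pmatrix}.
\end{equation}
Thus $\cI_n$ is the information on $H$ when $\sigma$ is unknown.

Throughout, $K\subset(0,1)$ is a compact interval of positive length containing $H$. Unless stated otherwise, the positive constants $c,C,\varepsilon,n_0$ depend only on $K$ and $d$, and never on the design. We write $\|\cdot\|_F$ and $\|\cdot\|_{op}$ for the Frobenius and operator norms, and $\bar y$ for the mean of the coordinates of a vector $y$.

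\subsection{The scales of a design}

Choose $x_0$ arbitrarily, and let $x_k$ be a point of $T_n$ farthest from $\{x_0,\dots,x_{k-1}\}$, at distance $r_k$. Then $r_1\ge\dots\ge r_n$, and $x_0,\dots,x_k$ are $r_k$-separated. A ball of radius $M\rho$ contains at most $(2M+1)^d$ points of a $\rho$-separated set. Together with $\diam T_n\le n\Delta_1$, this gives
\begin{equation}\label{pack}
r_k\le3k^{-1/d}\diam T_n,\qquad d^{-1}\log n-\log3\le R_n\le2\sqrt{v_n}.
\end{equation}

\begin{lem}\label{lem:geo}
(i) We have $r_k\ge\Delta_k$ and $\sum_k\log^2(r_k/\Delta_k)\le Cn$.

(ii) For each $C_0$ there are $c$ and $n_0$ such that, if $n\ge n_0$ and $|y_k-\log r_k|\le C_0$ for all $k$, then $\sum_k(y_k-\bar y)^2\ge cv_n$.
\end{lem}

\begin{proof}
Let $N(\rho)=\#\{k:r_k\ge\rho\}$ and $N_\Delta(\rho)=\#\{k:\Delta_k\ge\rho\}$.

(i) Deleting the edges of length at least $\rho$ leaves $N_\Delta(\rho)+1$ subtrees. By minimality of the tree, they are at mutual distances at least $\rho$. The first point of each subtree, except $x_0$, has $r_k\ge\rho$. Hence $N_\Delta\le N$, that is, $r_k\ge\Delta_k$.

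Now delete instead the edges of length at least $\rho/2$. A subtree containing $j$ of the $\rho$-separated points $x_0,\dots,x_{N(\rho)}$ has length at least $(j-1)\rho/2$, since a walk using each edge twice visits them all. Summing over the subtrees gives
\[
N(\rho)\le\sum_k\min(1,2\Delta_k/\rho).
\]
Let $k$ be uniform on $\{1,\dots,n\}$ and let $\xi$ be an independent standard exponential variable. We have shown that $\log r_k$ lies stochastically between $\log\Delta_k$ and $\log\Delta_k+\log2+\xi$. The quantile coupling minimizes the $L^2$ distance, so $n^{-1}\sum_k\log^2(r_k/\Delta_k)\le E[(\log2+\xi)^2]$.

(ii) Let $s^2=\sum_k(y_k-\bar y)^2$. By (i), $\sqrt{S_n}\le s+C\sqrt n$, so it is enough to prove $s^2\ge cn$. We may assume $s^2\le n$. Then $y_k\ge\bar y-2$ for at least half of the indices, so $N(\rho)\ge n/2$ for $\log\rho=\bar y-2-C_0$. Let $M=e^{2C_0+3}$. The balls of radius $M\rho$ around $x_0,\dots,x_{N(M\rho)}$ cover $T_n$. Therefore $N(M\rho)+1\ge(2M+1)^{-d}n/2$. Since $y_k\ge\bar y+1$ for $k\le N(M\rho)$, the claim follows.
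\end{proof}

\subsection{Innovations}

Let $V_k$ be the space of real measures of total mass zero on $\{x_0,\dots,x_k\}$. The covariance of $\int B^H\dd\mu$ and $\int B^H\dd\mu'$ is
\[
Q_H(\mu,\mu')=-\frac12\iint|x-x'|^{2H}\mu(\dd x)\mu'(\dd x'),
\]
and we put $Q_H(\mu)=Q_H(\mu,\mu)$. Fix a smooth radial function $\chi\ne0$ with compact support in $\{|x|<1/2\}$, and let $\chi_2=\chi*\chi$. Define
\[
W\mu(y,t)=\int\chi\Big(\frac{y-x}t\Big)\mu(\dd x),\qquad
\mathcal E_\mu(t)=t^{-d}\int W\mu(y,t)^2\,\dd y .
\]
Then $\mathcal E_\mu(t)=\iint\chi_2((x-x')/t)\,\mu(\dd x)\mu(\dd x')$. For $\mu\in V_n$ we may replace $\chi_2$ by $\chi_2-\chi_2(0)$ in this formula. A change of variable then gives
\begin{equation}\label{scale}
Q_H(\mu)=b_H\int_0^\infty t^{2H-1}\mathcal E_\mu(t)\,\dd t,
\end{equation}
where $b_H^{-1}=2\int_0^\infty\{\chi_2(0)-\chi_2(x/t)\}t^{2H-1}\dd t$ for $|x|=1$. The function $b_H$ is positive and smooth on $(0,1)$. In particular $Q_H$ is positive definite.

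We identify $\mu$ with $W\mu$. This embeds $(V_n,Q_H)$ isometrically in the space $L^2(b_Ht^{2H-d-1}\dd y\,\dd t)$, whose inner product we denote by $\langle\cdot,\cdot\rangle$. Let $L$ be multiplication by $2\log t+\partial_H\log b_H$. Then
\begin{equation}\label{beta}
Q_{H+\delta}(\mu,\mu')=\beta(\delta)\langle\mu,e^{\delta L}\mu'\rangle,\qquad\beta(\delta)=1+O(\delta^2).
\end{equation}

Let $e_1,\dots,e_n$ be $Q_H$-orthonormal with $e_k\in V_k$. The innovations $z_k=\int B^H\dd e_k$ are independent standard normal variables. The symmetric matrix $A=(\langle e_j,Le_k\rangle)_{j,k}$ is similar to $\Sigma^{-1}\partial_H\Sigma$. With $\bar A=A-2\kappa_n\Id$ we have $\tr\bar A=0$ and $\|\bar A\|_F^2=2\cI_n$.

\begin{lem}\label{lem:loc}
There are $\varepsilon\in(0,1/2)$ and $C$ such that, for every design and every $k$,
\[
Q_{H\pm\varepsilon}(e_k)\le Cr_k^{\pm2\varepsilon}.
\]
Consequently $\langle e_k,\exp(\varepsilon|L-2\log r_k|)e_k\rangle\le C$.
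\end{lem}

\begin{proof}
The consequence follows from \eqref{beta}. Write $\nu=e_k$ and $r=r_k$. We take $\varepsilon$ so small that $K+[-\varepsilon,\varepsilon]$ lies in a fixed compact interval $K'\subset(0,1)$.

\smallskip\noindent
Step 1) \emph{Small scales.} The support of $\nu$ is $r$-separated, so $\mathcal E_\nu$ is constant on $(0,r]$. Splitting the integral at $r$ gives
\[
\int_0^\infty t^{2H-2\varepsilon-1}\mathcal E_\nu(t)\,\dd t\le\frac H{H-\varepsilon}\,r^{-2\varepsilon}\int_0^\infty t^{2H-1}\mathcal E_\nu(t)\,\dd t.
\]
By \eqref{scale}, this is the bound for $H-\varepsilon$.

\smallskip\noindent
Step 2) \emph{A Mellin formula for $Q$.} Translate the design so that a point of $\{x_0,\dots,x_{k-1}\}$ nearest to $x_k$ is the origin. Thus $|x_k|=r$. For $\mu\in V_n$ put $\hat\mu(\xi)=\int(e^{i\xi\cdot x}-1)\mu(\dd x)$. The spectral representation of $B^h$ reads
\[
Q_h(\mu,\mu')=c_h\int\hat\mu\,\overline{\hat\mu'}\,|\xi|^{-d-2h}\dd\xi,
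\]
with $c_h$ positive and continuous in $h$.

Let $Y$ run over a real orthonormal basis of spherical harmonics on $\mathbb S^{d-1}$, and let $l$ be the degree of $Y$. For $d=1$ there are two of them, of degrees $0$ and $1$. For $0<\operatorname{Re}s<1$ and $x\neq0$ we have the classical, absolutely convergent formula
\[
\int(e^{i\xi\cdot x}-1)|\xi|^{-d-s}\,Y\Big(\frac\xi{|\xi|}\Big)\dd\xi=i^la_l(s)|x|^s\,Y\Big(\frac x{|x|}\Big),
\]
where
\[
a_l(s)=\pi^{d/2}2^{-s}\frac{\Gamma((l-s)/2)}{\Gamma((l+d+s)/2)}.
\]
To check it, write $\Gamma(\frac{l+d+s}2)|\xi|^{-l-d-s}=\int_0^\infty t^{(l+d+s)/2-1}e^{-t|\xi|^2}\dd t$. Then apply Hecke's identity \cite[Ch.~IV]{SteinWeiss} to the harmonic polynomial $P(\xi)=|\xi|^lY(\xi/|\xi|)$:
\[
\int e^{i\xi\cdot x}P(\xi)e^{-t|\xi|^2}\dd\xi=(\pi/t)^{d/2}(i/2t)^lP(x)e^{-|x|^2/4t}.
\]

The function $g(\rho)=\int_{\mathbb S^{d-1}}\hat\mu(\rho\vartheta)Y(\vartheta)\,\dd\vartheta$ is $O(\min(\rho,1))$, and the formula gives
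\[
\int_0^\infty g(\rho)\rho^{-s-1}\dd\rho=i^la_l(s)M^\mu_Y(s),\qquad M^\mu_Y(s)=\sum_{x\ne0}\mu\{x\}|x|^s\,Y\Big(\frac x{|x|}\Big).
\]
Let $h_1,h_2\in(0,1)$ satisfy $h_1+h_2=2h$, and put $s_j=h_j+i\omega$. Parseval's identity, on the sphere and in the variable $\log\rho$, yields
\begin{equation}\label{mellin}
Q_h(\mu,\mu')=\frac{c_h}{2\pi}\sum_Y\int_\R a_l(s_1)\overline{a_l(s_2)}\,M^\mu_Y(s_1)\overline{M^{\mu'}_Y(s_2)}\,\dd\omega .
\end{equation}

\smallskip\noindent
Step 3) \emph{Large scales.} Let $\nu'\in V_k$ be the measure equal to $|x|^{2\varepsilon}\nu$ away from the origin. Since $|x_k|=r$, we have $\nu'-r^{2\varepsilon}\nu\in V_{k-1}$. By orthogonality, $Q_H(\nu,\nu')=r^{2\varepsilon}$. Moreover $M_Y^{\nu'}(s)=M_Y^\nu(s+2\varepsilon)$. Apply \eqref{mellin} with $h_1=H+\varepsilon$ and $h_2=H-\varepsilon$, and take real parts. With $s=H+\varepsilon+i\omega$ we get
\begin{equation}\label{weight}
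r^{2\varepsilon}=\frac{c_H}{2\pi}\sum_Y\int_\R\operatorname{Re}\Big(\frac{a_l(s-2\varepsilon)}{a_l(s)}\Big)\,|a_l(s)M^\nu_Y(s)|^2\,\dd\omega .
\end{equation}
In terms of the digamma function $\Psi$,
\[
-\frac{a_l'(s)}{a_l(s)}=\log2+\frac12\Psi\Big(\frac{l-s}2\Big)+\frac12\Psi\Big(\frac{l+d+s}2\Big).
\]
For $\operatorname{Re}s\in K'$, both arguments lie in $\{\operatorname{Re}\zeta\ge-1/2,\ |\zeta|\ge c\}$, where $\Psi(\zeta)-\log\zeta$ is bounded. Hence $-a_l'/a_l$ has bounded imaginary part and real part bounded below, uniformly in $l$ and $\omega$. Integrating from $s-2\varepsilon$ to $s$, we find for $\varepsilon$ small enough
\[
\operatorname{Re}\frac{a_l(s-2\varepsilon)}{a_l(s)}\ge e^{-2C\varepsilon}\cos(2C\varepsilon)\ge\frac12 .
\]
Comparing \eqref{weight} with \eqref{mellin} for $h_1=h_2=H+\varepsilon$ gives $Q_{H+\varepsilon}(\nu)\le2(c_{H+\varepsilon}/c_H)r^{2\varepsilon}$.
\end{proof}

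\subsection{The Fisher information}

\begin{thm}\label{thm:info}
For every design with $n\ge n_0$ and every $H\in K$,
\[
cv_n\le\cI_n\le Cv_n,\qquad\big|\sqrt{\cI_n}-\sqrt{2S_n}\big|\le C\sqrt n,\qquad|\kappa_n-m_n|\le C .
\]
In particular, $\cI_n\sim2S_n$ whenever $S_n/n\to\infty$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:loc} and Bessel's inequality, every column of $A-\diag(2\log r_k)$ has norm at most $C$. In particular
\begin{equation}\label{diag}
|A_{kk}-2\log r_k|\le C.
\end{equation}
Lemma~\ref{lem:geo}(i) now gives $|\kappa_n-m_n|\le C$ and $\|A-\diag(2\log\Delta_k)\|_F\le C\sqrt n$. Projecting onto trace-free matrices gives $|\,\|\bar A\|_F-2\sqrt{S_n}\,|\le C\sqrt n$. This is the second bound, and it implies $\cI_n\le Cv_n$. Finally, $2\cI_n\ge\sum_k(A_{kk}-2\kappa_n)^2\ge cv_n$ by \eqref{diag} and Lemma~\ref{lem:geo}(ii).
\end{proof}

Let $G(\delta)=e^{-2\kappa_n\delta}\big(Q_{H+\delta}(e_j,e_k)\big)_{j,k}$.

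\begin{lem}\label{lem:exp}
If $n\ge n_0$ and $|\delta|R_n\le1$, then
\[
\|G(\delta)-\Id-\delta\bar A\|_F\le C\delta^2R_n\sqrt{v_n},\qquad|\tr G(\delta)-n|\le C\delta^2v_n .
\]
Moreover $\|\bar A\|_{op}^4\le CR_n^2v_n$.
\end{lem}

\begin{proof}
By \eqref{pack} we may assume $R_n\ge4/\varepsilon$, so that $|\delta|\le\varepsilon/4$. Put $\bar L=L-2\kappa_n$ and $y_k=\log r_k-\kappa_n$. Lemma~\ref{lem:geo} and Theorem~\ref{thm:info} give $|y_k|\le CR_n$ and $\sum_ky_k^2\le Cv_n$. By Lemma~\ref{lem:loc}, for $j=2,4$,
\begin{equation}\label{mom}
\sum_k\langle e_k,\bar L^je^{2|\delta\bar L|}e_k\rangle\le C\sum_k(1+y_k^j)\le CR_n^{j-2}v_n .
\end{equation}
Now $G(\delta)_{jk}=\beta(\delta)\langle e_j,e^{\delta\bar L}e_k\rangle$ and $|e^x-1-x|\le x^2e^{|x|}$. The first bound follows from Bessel's inequality and the case $j=4$. The second follows from the case $j=2$. If $\mu\in V_n$ is a unit eigenvector of $\bar A$ with eigenvalue $\lambda$, Jensen's inequality gives $\lambda^4\le\langle\mu,\bar L^4\mu\rangle$. Hence $\tr\bar A^4\le\sum_k\langle e_k,\bar L^4e_k\rangle$, which proves the third.
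\end{proof}

\section{The LAN property under arbitrary observation schemes}

Let $(T_n)$ be any sequence of designs, not necessarily nested or bounded. The normalized score $\zeta_n=\varphi_n^*(\partial_H\ell_n,\sigma\partial_\sigma\ell_n)^*$ has components
\[
\zeta_{n,1}=\frac{\langle z,\bar Az\rangle}{2\sqrt{\cI_n}},\qquad\zeta_{n,2}=\frac{|z|^2-n}{\sqrt{2n}}.
\]
The following is our main result.

\begin{thm}\label{thm:LAN}
Fix $(H,\sigma)\in(0,1)\times(0,\infty)$.
\begin{enumerate}
\item The family indexed by $(H,\log\sigma)$ is LAN at this point if and only if \eqref{A} holds. One may then take $\psi_n=\varphi_n$, $I=\Id$ and $\xi_n=\zeta_n$.
\item The family indexed by $(H,\sigma)$ is LAN at this point if and only if \eqref{A} and \eqref{B} hold. One may then take $\psi_n=\diag(1,\sigma)\varphi_n$, $I=\Id$ and $\xi_n=\zeta_n$.
\end{enumerate}
In both cases, under these conditions, the pairs $(\psi_n,I)$ allowed in Definition~\ref{def:LAN} are exactly those with $\psi_n^*\cF_n\psi_n\to I$, where $\cF_n$ is the Fisher matrix in the chosen parametrization.
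\end{thm}

\begin{proof}
Put $M_n=\varphi_n^{-1}\psi_n$ in the first case and $M_n=\varphi_n^{-1}\diag(1,1/\sigma)\psi_n$ in the second. Then $\psi_n^*\cF_n\psi_n=M_n^*M_n$. By Theorem~\ref{thm:info}, we may replace $v_n$ by $\cI_n$ and $m_n$ by $\kappa_n$ in \eqref{A} and \eqref{B}.

\smallskip\noindent
Step 1) \emph{Local alternatives.} Consider alternatives $(H+\delta,\sigma e^\gamma)$ depending on $n$, and set
\[
\tau=\gamma+\kappa_n\delta,\qquad w=(\sqrt{\cI_n}\,\delta,\sqrt{2n}\,\tau)^*=\varphi_n^{-1}(\delta,\gamma)^*.
\]
Regard $z$ as a linear function of $X$. Under the alternative its covariance is $\Id+\Xi=e^{2\tau}G(\delta)$. If $\eta_j$ are the eigenvalues of $\Xi$ and $z'$ is the corresponding rotation of $z$, the log-likelihood ratio is
\begin{equation}\label{llr}
\frac12\sum_j\Big\{\frac{\eta_j}{1+\eta_j}z_j'^2-\log(1+\eta_j)\Big\}.
\end{equation}
If $\delta R_n\to0$ and $\tau\to0$, Lemma~\ref{lem:exp} gives, in Frobenius norm,
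\begin{equation}\label{Xi}
\Xi=w_1\frac{\bar A}{\sqrt{\cI_n}}+w_2\sqrt{\frac2n}\,\Id+o(|w|),\qquad\|\Xi\|_F^2=2|w|^2(1+o(1)).
\end{equation}

\smallskip\noindent
Step 2) \emph{Sufficiency.} Assume \eqref{A} and let $w$ be bounded. Then \eqref{Xi} applies. Lemma~\ref{lem:exp} also gives $\|\bar A\|_{op}/\sqrt{\cI_n}\to0$, so $\max_j|\eta_j|\to0$. Expanding \eqref{llr}, we find that it equals
\begin{equation}\label{LANw}
\frac12\big(\langle z,\Xi z\rangle-\tr\Xi\big)-\frac14\|\Xi\|_F^2+o_P(1)=\langle w,\zeta_n\rangle-\frac12|w|^2+o_P(1).
\end{equation}
For fixed $w$, $\langle w,\zeta_n\rangle$ is a weighted sum of independent centered $\chi^2_1$ variables. Its variance is $|w|^2$ and its largest weight tends to $0$. Thus $\zeta_n\to\mathcal N(0,\Id)$ by Lyapunov's theorem.

Suppose $M_n^*M_n\to I$. In the first case, the alternative $\theta+\psi_nu$ has $w=M_nu$, so LAN holds with $\xi_n=M_n^*\zeta_n$. In the second case the scale becomes $\sigma(1+y)$ with $y=(\varphi_nM_nu)_2$, and $y=o(n^{-1/4})$ by \eqref{B}. Hence $\gamma=y+o(n^{-1/2})$ and $w=M_nu+o(1)$, and the conclusion is the same.

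\smallskip\noindent
Step 3) \emph{Necessity of \eqref{A} in the first case.} Assume LAN with some $(\psi_n,I)$, for now in either parametrization. Fix $u$ and put $t_j=\eta_j/(1+\eta_j)$. The variable \eqref{llr} converges in law to a normal variable with variance $\langle Iu,u\rangle$. Taking moduli of characteristic functions gives
\[
\sum_j\log(1+\omega^2t_j^2)\to2\omega^2\langle Iu,u\rangle\qquad(\omega\in\R).
\]
The cases $\omega^2=1$ and $\omega^2=2$ show that $\sum_j\log\{1+t_j^4/(1+2t_j^2)\}\to0$. Therefore $\max_j|\eta_j|\to0$ and $\|\Xi\|_F^2\to2\langle Iu,u\rangle$.

The ratio of the two variances of the increment between $x,x'\in T_n$ is $e^{2\gamma}|x-x'|^{2\delta}$. It must tend to $1$ uniformly in $x\ne x'$. Using a closest and a farthest pair, we get $\delta R_n\to0$ and $\gamma+\delta\log\Delta_n\to0$. Since $|\kappa_n-\log\Delta_n|\le R_n+C$, also $\tau\to0$. So \eqref{Xi} applies, and for every $u$,
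\begin{equation}\label{nec}
|w(u)|^2\to\langle Iu,u\rangle,\qquad w_1(u)R_n/\sqrt{\cI_n}\to0 .
\end{equation}
In the first case $w(u)=M_nu$, so $M_n^*M_n\to I$. The first row of $M_n$ is then bounded away from $0$, and the second limit in \eqref{nec} gives \eqref{A}.

\smallskip\noindent
Step 4) \emph{Necessity in the second case.} Let $\alpha_n$ and $\alpha_n'$ be the rows of $M_n$, and let $\sigma\beta_n$ be the second row of $\psi_n$. Then $w_1(u)=\alpha_n\cdot u$ and
\[
w_2(u)=\alpha_n'\cdot u+\sqrt{2n}\,\{\log(1+\beta_n\cdot u)-\beta_n\cdot u\}.
\]
By \eqref{nec}, $w_2(u)+w_2(-u)=\sqrt{2n}\log\{1-(\beta_n\cdot u)^2\}$ is bounded. Hence $\beta_n'=(n/2)^{1/4}\beta_n$ is bounded, and
\[
w_2(u)=\alpha'_n\cdot u-(\beta'_n\cdot u)^2+o(1).
\]
It follows that $\alpha_n$ and $\alpha_n'$ are bounded too. Any limit point $(\alpha,\alpha',\beta')$ satisfies
\[
(\alpha\cdot u)^2+\{\alpha'\cdot u-(\beta'\cdot u)^2\}^2=\langle Iu,u\rangle\quad\text{for all }u.
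\]
The terms of degree four show that $\beta'=0$. Thus $\beta_n=o(n^{-1/4})$ and $M_n^*M_n\to I$, and \eqref{A} follows as in Step 3. Finally,
\[
\kappa_n\cI_n^{-1/2}\alpha_n=(2n)^{-1/2}\alpha_n'-\beta_n=o(n^{-1/4}).
\]
Since $|\alpha_n|$ is bounded away from $0$, this is \eqref{B}.
\end{proof}

We now give some examples.

\smallskip\noindent
\emph{Equidistant times.} For $T_n=\{0,\Delta_n,\dots,n\Delta_n\}$ we have $v_n=n$, $R_n=\log n$ and $m_n=\log\Delta_n$. So \eqref{A} always holds, and LAN in $(H,\sigma)$ holds if and only if $|\log\Delta_n|=o(n^{1/4})$. This covers the range of \cite{BF}, where $|\log\Delta_n|=O(\log n)$. In this special case, sufficiency can also be derived from \cite{Cohen} by passing to the parameter $\sigma\Delta_n^H$, as in \cite{FT}.

\smallskip\noindent
\emph{Random points.} Let the points be i.i.d.\ and independent of $B^H$, with a bounded density and a finite moment of some positive order. By the Borel--Cantelli lemma, $R_n$ and $m_n$ are almost surely $O(\log n)$. Both conditions therefore hold for almost every realization of the design.

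\smallskip\noindent
\emph{Pairs.} Let $n=2q-1$, $a>1$ and $T_n=\{i/q,\ i/q+n^{-a}:0\le i<q\}$. Both conditions hold, and $\cI_n\sim\frac12(a-1)^2n\log^2n$ for every $H$.

\smallskip\noindent
\emph{Geometric times.} For $T_n=\{2^{-i}:0\le i\le n\}$ both conditions hold, and $\cI_n\sim\frac16(\log2)^2n^3$ for every $H$.

\smallskip\noindent
\emph{One very close point.} For $T_n=\{i/n:0\le i<n\}\cup\{e^{-\sqrt n}\}$ we have $R_n^2/v_n\to1/2$. No choice of rate matrices gives LAN.

\section{The limit of the Fisher information}

When $S_n=O(n)$, Theorem~\ref{thm:info} determines $\cI_n$ only up to a constant factor. Here we find the limit for two standard schemes. Let
\[
f_H(\lambda)=2\Gamma(2H+1)\sin(\pi H)(1-\cos\lambda)\sum_{k\in\mathbb Z}|\lambda+2\pi k|^{-2H-1}
\]
be the spectral density of fractional Gaussian noise, and let $\dot f=\partial_H\log f_H$. For $T_n=\{0,\dots,n\}$, LAN in $(H,\sigma)$ is proved in \cite{Cohen} with $\psi_n=n^{-1/2}\Id$ and
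\[
I_{11}=\frac1{4\pi}\int_{-\pi}^\pi\dot f^2,\qquad I_{12}=\frac1{2\pi\sigma}\int_{-\pi}^\pi\dot f,\qquad I_{22}=\frac2{\sigma^2}.
\]
By the last assertion of Theorem~\ref{thm:LAN}, this design has
\begin{equation}\label{J}
\frac{\cI_n}n\to J(H)=\frac1{4\pi}\int_{-\pi}^\pi\dot f^2-\frac12\Big(\frac1{2\pi}\int_{-\pi}^\pi\dot f\Big)^2 .
\end{equation}

\begin{thm}\label{thm:limit}
(i) Let $T_n=\{D_n\Phi(i/n):0\le i\le n\}$, with any $D_n>0$ and with $\Phi\in C^1[0,1]$, $\Phi'>0$. Then, for $U$ uniform on $[0,1]$,
\[
\cI_n/n\to J(H)+2\Var\big(\log\Phi'(U)\big).
\]
(ii) There is a constant $J_d^*(H)>0$ with the following property. If $T_n$ consists of i.i.d.\ copies of a point $\xi\in[0,1]^d$ with a bounded, almost everywhere continuous density $p$, then in probability
\[
\cI_n/n\to J_d^*(H)+2d^{-2}\Var\big(\log p(\xi)\big).
\]
\end{thm}

\begin{proof}
For a finite set $T$, let $\lambda_j(T)$ be the eigenvalues of $A$, that is, of the form $Q'=\partial_HQ_H$ relative to $Q=Q_H$. They are continuous in the points and invariant under translations, and $\lambda_j(aT)=\lambda_j(T)+2\log a$. The ratio $\cI_n/n$ is half their empirical variance.

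Fix $g\in C^1_c(\R)$ and put $F(T)=\sum_jg(\lambda_j(T))$, with $F(T)=0$ if $|T|\le1$. By interlacing, restricting both forms to a subspace of codimension $k$ changes such a sum by at most $k\int|g'|$. In this proof constants may depend on $g$, $\Phi$ and $p$.

\smallskip\noindent
Step 1) \emph{Additivity.} We use a decomposition into low-rank and small parts, a device also employed in \cite{SW}. Let $U_1,\dots,U_N$ be nonempty subsets of $T$ at mutual distances at least $b>0$, and suppose they omit $N'$ points of $T$. Put $\mathcal V=|T|+(\diam T)^d+\sum_j(\diam U_j)^d$. We claim that
\begin{equation}\label{add}
\Big|F(T)-\sum_jF(U_j)\Big|\le C\big(N+N'+b^{-\varepsilon/2}\mathcal V\big).
\end{equation}
This is trivial for bounded $b$, so let $b$ be large.

The sums $\mu=\sum_j\mu_j$, with $\mu_j$ of mass zero on $U_j$, form a subspace of codimension $N+N'-1$. On it, let $\Omega(\mu)=\langle\mu,(1+|L|)1_{\{t>b\}}\mu\rangle$ and $\tilde Q(\mu)=\sum_jQ(\mu_j)$. Define $\tilde Q'$ and $\tilde\Omega$ in the same way as $\tilde Q$. For $t\le b$ the functions $W\mu_j(\cdot,t)$ have disjoint supports. Hence $|Q-\tilde Q|$ and $|Q'-\tilde Q'|$ are at most $\Omega+\tilde\Omega$.

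We have $(1+|L|)1_{\{t>b\}}\le Cb^{-\varepsilon}t^{2\varepsilon}$. By Lemma~\ref{lem:loc}, \eqref{pack} and Young's inequality, the trace of $\Omega$ relative to $Q$ is at most
\[
Cb^{-\varepsilon}\sum_kr_k^{2\varepsilon}\le Cb^{-\varepsilon}(\diam T)^{2\varepsilon}|T|^{1-2\varepsilon/d}\le Cb^{-\varepsilon}\mathcal V.
\]
Applying this to each $U_j$ gives the same bound for $\tilde\Omega$ relative to $\tilde Q$. Put $\eta=b^{-\varepsilon/2}$. On a further subspace of codimension at most $C\eta\mathcal V$ we then have $\Omega\le\eta Q$ and $\tilde\Omega\le\eta\tilde Q$, and so
\[
|Q'/Q-\tilde Q'/\tilde Q|\le C\eta\,(1+|\tilde Q'/\tilde Q|).
\]
By the min-max principle, the ordered eigenvalues on that subspace satisfy the same inequality. This proves \eqref{add}.

\smallskip\noindent
Step 2) \emph{Convergence of the eigenvalue distribution.} In case (i), rescale so that $D_n=n$. Take for the $U_j$ runs of $q^2$ consecutive points, separated by $q$ omitted points. As $n\to\infty$, a run with indices near $nx$ converges, up to translation and uniformly in $x$, to $\Phi'(x)Z_q$, where $Z_q=\{1,\dots,q^2\}$. Thus \eqref{add} gives
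\[
\limsup_n\Big|\frac{F(T_n)}n-\int_0^1\frac{F(\Phi'(x)Z_q)}{q^2}\,\dd x\Big|\le Cq^{-\varepsilon/2}.
\]
For $\Phi(x)=x$, this shows that $F(T_n)/n$ and $F(Z_q)/q^2$ have a common limit. It has the form $\int g\,\dd\pi$ for a measure $\pi$. For general $\Phi$, scaling and dominated convergence give
\[
F(T_n)/n\to\int_0^1\!\!\int g\big(y+2\log\Phi'(x)\big)\,\pi(\dd y)\,\dd x .
\]

In case (ii), rescale by $n^{1/d}$. Tile $\R^d$ with cubes of real side $q^2+q$. Take for the $U_j$ the points lying in the lower corner subcubes of side $q^2$. If $p$ is continuous at $x$, the block in the tile containing $n^{1/d}x$ converges in law, up to translation, to a Poisson process $\Pi_q(p(x))$ of intensity $p(x)$ on $[0,q^2]^d$. Its cardinality has bounded second moment. Thus \eqref{add} gives
\[
\limsup_n\Big|\frac{E[F(T_n)]}n-\int\frac{E[F(\Pi_q(p(x)))]}{q^{2d}}\,\dd x\Big|\le Cq^{-\varepsilon/2}.
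\]
As before, the uniform density defines a limit measure $\pi^*$, and scaling gives
\[
E[F(T_n)]/n\to\iint g\big(y-2d^{-1}\log p(x)\big)\,\pi^*(\dd y)\,p(x)\,\dd x .
\]
Moving one point changes $F$ by at most $2\int|g'|$. By the Efron--Stein inequality $\Var F(T_n)=O(n)$, so $F(T_n)/n$ has the same limit in probability.

\smallskip\noindent
Step 3) \emph{Moments.} As in Lemma~\ref{lem:exp}, $\sum_j\lambda_j^4\le C\sum_k(1+\log^4r_k)$. After rescaling, $r_k\le C(n/k)^{1/d}$ by \eqref{pack}. Also, $r_k$ is at least the distance from $x_k$ to its nearest neighbor. In case (i) this distance is at least $\min\Phi'$. In case (ii), for each sample point, it is less than $t$ with probability at most $Ct^d$. Hence $n^{-1}\sum_j\lambda_j^4$ has bounded expectation.

The limits in Step 2 are therefore probability laws, and the empirical variances converge to their variances. Each limit is the law of a sum of two independent variables. Finally, $\frac12\Var\pi=J(H)$ by \eqref{J}, and $J_d^*(H):=\frac12\Var\pi^*$ is positive by Theorem~\ref{thm:info}.
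\end{proof}

We do not have a closed formula for $J_d^*(H)$.

\section{Efficient rates and optimality of the ML estimator}

Let $(\hat H_n,\hat\sigma_n)$ maximize $\ell_n$ over $K\times(0,\infty)$. Thus $H$ is restricted to a compact interval, while $\sigma$ is unrestricted.

\begin{thm}\label{thm:ML}
(i) For every design with $n\ge n_0$, every $(H,\sigma)\in K\times(0,\infty)$ and every $t\ge0$,
\[
P^n_{(H,\sigma)}\big(\sqrt{v_n}\,|\hat H_n-H|\ge t\big)\le Ce^{-ct}.
\]
Conversely, every estimator $\tilde H$ satisfies $\sup_{K\times(0,\infty)}v_nE[(\tilde H-H)^2]\ge c$.

(ii) If \eqref{A} holds and $H$ is interior to $K$, then
\[
\varphi_n^{-1}\begin{pmatrix}\hat H_n-H\\\log\hat\sigma_n-\log\sigma\end{pmatrix}=\zeta_n+o_P(1)\to\mathcal N(0,\Id)\quad\text{in law}.
\]
\end{thm}

\begin{proof}
We apply the method of \cite[Ch.~I]{IH} to the profile likelihood ratio
\[
Z(h)=\Big(\frac{\det\Sigma(h)}{\det\Sigma(H)}\Big)^{-1/2}\Big(\frac{\langle X,\Sigma(h)^{-1}X\rangle}{\langle X,\Sigma(H)^{-1}X\rangle}\Big)^{-n/2},\qquad h\in K,
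\]
which is maximal at $\hat H_n$.

\smallskip\noindent
Step 1) \emph{Separation.} Let $e^{q_j}$ be the eigenvalues of $\Sigma(H)^{-1}\Sigma(h)$, and put $s^2=\sum_j(q_j-\bar q)^2$. Let $C_h$ be the Cholesky factor of $\Sigma(h)$ in the farthest-point ordering. The triangular matrix $C_H^{-1}C_h$ has singular values $e^{q_j/2}$. Denote its diagonal entries by $e^{p_k/2}$. By Weyl's inequalities $(p_k)$ is majorized by $(q_j)$, so $\sum_k(p_k-\bar p)^2\le s^2$.

Differentiating the leading minors of $\Sigma$ shows that $p_k=\int_H^hA_{kk}(h')\,\dd h'$. By \eqref{diag} and Lemma~\ref{lem:geo}(ii), applied to $y_k=p_k/(2h-2H)$,
\[
s\ge c|h-H|\sqrt{v_n}.
\]

Put $\Lambda(y)=\exp\{\ell_n(h,\sigma e^y)-\ell_n(H,\sigma)\}$, and let $\hat y$ be its maximizer. Then $Z(h)\le\Lambda(\hat y)$ and
\[
\Lambda(\hat y+x)=\Lambda(\hat y)\exp\{-n(2x+e^{-2x}-1)/2\}.
\]
Integrating over $|x|\le n^{-1/2}$ gives $Z(h)^{1/2}\le C\sqrt n\int\Lambda(y)^{1/2}\dd y$. We have $\log\cosh x\ge c\min(x^2,|x|)$ for real $x$, and $\sum_j\min(x_j^2,|x_j|)\ge|x|-1$ for a vector $x$. Therefore
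\[
E[\Lambda(y)^{1/2}]=\prod_j\cosh\Big(\frac{q_j+2y}2\Big)^{-1/2}\le C\exp\big(-cs-c\sqrt n\,|\bar q+2y|\big).
\]
Integrating in $y$, we obtain
\begin{equation}\label{sep}
E[Z(h)^{1/2}]\le C\exp\big(-c|h-H|\sqrt{v_n}\big).
\end{equation}

\smallskip\noindent
Step 2) \emph{Rate.} The variable $Z(h)$ is the likelihood ratio of the direction $X/|X|$. Hence $E[Z(h)]=1$. With $z$ and $\bar A$ computed at $h$, we have $\partial_h\log Z=n\langle z,\bar Az\rangle/(2|z|^2)$. Under the parameter $h$, the variables $|z|$ and $z/|z|$ are independent, so
\[
E[(\partial_hZ^{1/2})^2]=\frac{n\,\cI_n(h)}{4(n+2)}\le Cv_n .
\]
Let $f(u)=Z(H+u/\sqrt{\cI_n})^{1/2}$. We have shown that $E[f^2]=1$, $E[f'^2]\le C$ and $E[f(u)]\le Ce^{-c|u|}$. Divide the domain of $f$ into intervals of length between $1$ and $2$. On each such interval $\mathcal J$, the Cauchy--Schwarz inequality gives
\[
E\Big[\sup_{\mathcal J}f^{3/2}\Big]\le\int_{\mathcal J}E\Big[f^{3/2}+\frac32f^{1/2}|f'|\Big]\dd u\le Ce^{-c\operatorname{dist}(0,\mathcal J)}.
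\]
The maximizer $\hat u=\sqrt{\cI_n}(\hat H_n-H)$ satisfies $f(\hat u)\ge f(0)=1$. Summing over the intervals that meet $\{|u|\ge t\}$ proves the tail bound.

For the lower bound, let $H$ be the midpoint of $K$, and compare $(H,\sigma)$ with $(H+\delta,\sigma e^{-\kappa_n\delta})$ for $\delta=c_0/\sqrt{v_n}$. By \eqref{pack} and Lemma~\ref{lem:exp}, $\|G(\delta)-\Id\|_F\le Cc_0$. For small $c_0$ the two laws are within $1/2$ in total variation, and the two-point method applies.

\smallskip\noindent
Step 3) \emph{Efficiency.} Assume \eqref{A}. For $\delta=u/\sqrt{\cI_n}$ put $Y(u)=\langle z,G(\delta)^{-1}z\rangle$, so that
\begin{equation}\label{prof}
\log Z(H+\delta)=-\frac12\log\det G(\delta)-\frac n2\log\frac{Y(u)}{|z|^2}.
\end{equation}
By Lemma~\ref{lem:exp}, $\log\det G(\delta)=O(1)$ uniformly for bounded $u$. Formula \eqref{LANw} with $w=(u,0)^*$ reads
\[
-\frac12\log\det G(\delta)-\frac12\big(Y(u)-|z|^2\big)=u\zeta_{n,1}-\frac{u^2}2+o_P(1).
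\]
Thus $Y(u)-|z|^2=O_P(1)$ for fixed $u$. Since $|z|^2/n\to1$, \eqref{prof} also equals $u\zeta_{n,1}-u^2/2+o_P(1)$.

The bound $E[f'^2]\le C$ makes $f$ tight in $C[-M,M]$ for every $M$, and $\hat u$ is tight by Step 2. The argmax theorem, applied jointly with $\zeta_n$, gives $\hat u=\zeta_{n,1}+o_P(1)$.

Moreover $\log Z(\hat H_n)=O_P(1)$, so \eqref{prof} gives $\log(Y(\hat u)/|z|^2)=O_P(1/n)$. Since $\hat\sigma_n^2=\sigma^2e^{-2\kappa_n(\hat H_n-H)}Y(\hat u)/n$, we conclude that
\[
\sqrt{2n}\,\Big\{\log\frac{\hat\sigma_n}\sigma+\kappa_n(\hat H_n-H)\Big\}=\sqrt{\frac n2}\,\log\frac{|z|^2}n+o_P(1)=\zeta_{n,2}+o_P(1).\qedhere
\]
\end{proof}

\subsection{The efficient rate for $H$}

By Theorem~\ref{thm:ML}(i), the minimax rate for $H$ is $\sqrt{v_n}$ on every design. It is therefore never slower than $\sqrt n$, and the equidistant scheme has the slowest possible rate. The pairs of Section~3 give $\sqrt n\log n$, and geometric times give $n^{3/2}$.

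Under \eqref{A}, Theorem~\ref{thm:minimax} with $\psi_n=\varphi_n$ and $j=1$ shows that the local asymptotic minimax risk is at least $1/\cI_n$. The ML estimator has this asymptotic variance, and the tail bound gives $\cI_nE[(\hat H_n-H)^2]\to1$.

\subsection{The efficient rate for $\sigma$}

Let
\[
s_n^2=\frac1{2n}+\frac{\kappa_n^2}{\cI_n}\asymp\frac1n+\frac{m_n^2}{v_n}.
\]
Choose a rotation $O_n$ such that $\psi_n=\varphi_nO_n$ has second row $(0,s_n)$. Under \eqref{A}, Theorem~\ref{thm:LAN} allows this rate matrix with $I=\Id$. Theorem~\ref{thm:minimax} with $j=2$ then gives the lower bound $s_n^2$ for the risk in estimating $\log\sigma$. By Theorem~\ref{thm:ML}(ii),
\[
(\log\hat\sigma_n-\log\sigma)/s_n\to\mathcal N(0,1)\quad\text{in law}.
\]
If $s_n\to0$, the same limit holds for $(\hat\sigma_n-\sigma)/(\sigma s_n)$.

For equidistant high-frequency data we recover the rate $\sqrt n/|\log\Delta_n|$ of \cite{BF}. For pairs and for geometric times, $ns_n^2$ converges to $\frac12+\frac12(a+1)^2/(a-1)^2$ and to $2$, respectively. These designs thus remove the logarithmic loss for $\sigma$, although all observations lie in $[0,1]$.

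\end{document}
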